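\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{\bf Forward-Backward Evolution Equations\\ and the Failure of Vanishing Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

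\noindent{\bf Abstract:} Adding a small noise to a forward-backward evolution equation (FBEE) and letting it tend to zero is the standard way to look for a decoupling field after characteristics have crossed. We prove that this procedure can fail along every subsequence, although all coefficients are smooth. The main example is the Burgers system $u_t+(u\cdot\nabla)u=\e\Delta u$ in $\R^d$, $d\ge5$. For one smooth compactly supported datum, the solutions develop oscillations of fixed amplitude and diverging frequency as $\e\to0$. No subsequence converges almost everywhere, and the family has no weak limit. The underlying FBEE has exactly one solution for each initial state. We also show that the limit can fail to exist for the three-dimensional Burgers system with a fixed smooth force, and for FBEEs in dimension two, the smallest dimension possible. Consequently, vanishing common noise need not select any limit in a linear-quadratic mean field game.

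\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 34G20, 35B25, 35L60, 35Q35, 49N80, 60H10.

\medskip
\noindent{\bf Keywords.} Forward-backward evolution equations, decoupling field, vanishing viscosity, Burgers system, selection of equilibria.

\section{Introduction}

Let $X$ be a separable real Hilbert space and let $A$ generate a $C_0$-semigroup on $X$. Our subject is the {\it forward-backward evolution equation} (FBEE)
\begin{equation}\label{FBEE}
\left\{\begin{aligned}
&\dot y(t)=Ay(t)+b(t,y(t),\psi(t)),\\
&\dot\psi(t)=-A^*\psi(t)-g(t,y(t),\psi(t)),\qquad t\in[0,T],\\
&y(0)=x,\qquad\psi(T)=h(y(T)).
\end{aligned}\right.
\end{equation}
Yong \cite{Yong} proved its well-posedness by continuation, for self-adjoint or skew-adjoint $A$ and Lipschitz coefficients that admit a Lyapunov operator. He also considered the feedback relation $\psi(t)=\K(t,y(t))$. It leads to the equation
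\begin{equation}\label{PDE}
\K_t+\K_y\big[Ay+b(t,y,\K)\big]+A^*\K+g(t,y,\K)=0,\qquad\K(T,\cdot)=h,
\end{equation}
whose solution is called a {\it decoupling field}; see \cite{MPY,MWZZ} for the stochastic theory. Yong suggested viscosity solutions when $\K$ has a single nonzero component, and he put the construction of $\K$ from \eqref{PDE} first in his list of open problems. The difficulty is already present in finite dimensions. Characteristics cross, and \eqref{PDE} has in general neither a conservative form nor a comparison principle.

There is one natural candidate for a solution after the crossing. Add a noise $\sqrt{2\e}\,dW$ with covariance $\Sigma$ to the forward equation, and the corresponding martingale term to the backward one. Then \eqref{PDE} becomes
\begin{equation}\label{PDEe}
\K^\e_t+\K^\e_y\big[Ay+b(t,y,\K^\e)\big]+A^*\K^\e+g(t,y,\K^\e)+\e\tr(\Sigma\K^\e_{yy})=0,\qquad\K^\e(T,\cdot)=h.
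\end{equation}
In finite dimensions, with $\Sigma>0$ and the usual bounds on the coefficients, this problem is well-posed on any time interval without any monotonicity \cite{MPY,Delarue}. This raises the following question.

\medskip
\noindent{\bf Problem (V).} For smooth coefficients, does $\K^\e$ converge as $\e\to0$? If not, does at least a subsequence converge almost everywhere?
\medskip

The answer is positive in two classical cases. If $X=\R$, then \eqref{PDE} is a scalar balance law and $\K^\e$ converges to its entropy solution \cite{Kruzhkov}. If \eqref{FBEE} is the optimality system of a finite-dimensional control problem that is uniformly convex in the control, then $\K^\e$ converges almost everywhere to the gradient of the value function \cite{Fleming}. The theorem of Bianchini and Bressan \cite{BB} does not apply to \eqref{PDE}, all of whose characteristic speeds coincide.

In mean field games, \eqref{PDE} is the master equation \cite{BLL}, and Problem (V) asks whether vanishing common noise selects an equilibrium. Delarue and Foguen Tchuendom \cite{DF} proved selection in a one-dimensional model. They pointed out that higher dimensions lead to a non-conservative system and should be much harder. Selection has since been proved for classes of potential games \cite{CDel,CDia}.

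The negative results known to us are of a different kind. Graber and M\'esz\'aros \cite{GM} gave scalar examples in which the entropy solution is not an equilibrium. Ostrov \cite{Ostrov} gave a Riemann problem in which the limit depends on the ratio of two viscosities. For linear transport, the vanishing diffusivity limit may fail to exist if the prescribed velocity field is not Lipschitz \cite{CCS,AV,HT}.

We show that both questions in Problem (V) have a negative answer. The main example is the simplest coupled FBEE,
\begin{equation}\label{free}
\dot y=-\psi,\qquad\dot\psi=0,\qquad y(0)=x,\qquad\psi(T)=h(y(T)),
\end{equation}
in $\R^d$. For $\Sigma=I$, the function $u(t,y)=\K^\e(T-t,y)$ solves the {\it Burgers system}
\[
u_t+(u\cdot\nabla)u=\e\Delta u,\qquad u(0,\cdot)=h.
\]
For $d\ge5$ we construct $h\in C_c^\infty(\R^d;\R^d)$ such that, on a fixed space-time cylinder, one component of $\K^\e$ is asymptotic to a square wave. Its height is of order one and its frequency tends to infinity (Theorem \ref{main}). Hence no subsequence converges almost everywhere. The family does not converge weakly either, although \eqref{free} has exactly one solution for each $x$.

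If $b$ is linear in $\psi$ with time-dependent coefficients, the same oscillations occur in dimension three, with one $h$ for all covariances (Theorem \ref{three}). Convergence of the whole family fails already in dimension two (Theorem \ref{two}). It also fails for the three-dimensional Burgers system with a smooth force independent of $\e$ (Theorem \ref{forced}).

The mechanism is as follows. Suppose that the trajectory with costate $k$ is $\ell(t)k+\Phi'(k)$, where $\ell\ge0$ vanishes at one instant. As $\e\to0$, the noise survives as a random jump of the costate at that instant, to the set where $\Phi$ touches its convex envelope. This outcome depends discontinuously on $\Phi$. We use two such instants in succession. At the first, a costate lands near a flat minimum of $\Phi$, at a distance that records the size of $\e$. At the second, this small record decides whether another costate jumps.

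Several ingredients have antecedents. Degenerate minima are used to prevent the convergence of Gibbs measures at zero temperature in \cite{vER}; see also \cite{CH}. The convex envelope enters as in Hopf's formula \cite{Hopf}, and our error estimate is a probabilistic form of the adjoint method \cite{Evans}. The use of a velocity component as a passive scalar is familiar from fluid mechanics \cite{DM,CCS}.

Section 2 collects standard facts, and Section 3 proves the basic inequality. Sections 4 and 5 contain the examples in dimensions three and two. Section 6 transfers them to the Burgers system. Section 7 treats an unbounded generator and a mean field game, and Section 8 lists what remains open.

\section{Preliminaries}

Until Section 7, the state space is $\R^n$ and $A=0$. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. We always take $0<\e\le1$, and $C$ denotes a constant independent of $\e$. It is convenient to let the covariance depend on time.

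\medskip
{\bf(H0)} The map $a:[0,T]\to\R^{n\times n}$ is smooth, and each $a(t)$ is symmetric and positive definite.

\medskip
{\bf(H1)} $b(t,y,\psi)=B(t)\psi$ with a smooth matrix $B(\cdot)$, and $g=g(t,y)$ and $h$ belong to $C_b^\infty$.
\medskip

Under these assumptions, for each $\e>0$ the problem
\begin{equation}\label{sys}
\K^\e_t+\K^\e_yB(t)\K^\e+\e\tr(a(t)\K^\e_{yy})+g=0,\qquad\K^\e(T,\cdot)=h
\end{equation}
has a unique solution in $C_b^\infty([0,T]\times\R^n)$. This is classical \cite{LSU,MPY}: the maximum principle bounds $\K^\e$, so the drift may be truncated.

Let $W$ be a continuous Gaussian martingale with $d\lan W\ran=a(t)dt$, and let $(\cF_t)$ be its filtration. The {\it characteristic} issued from $(t_0,y)$ is defined by
\[
dY=B(t)\psi\,dt+\sqrt{2\e}\,dW,\qquad Y(t_0)=y,\qquad\psi(t)=\K^\e(t,Y(t)).
\]
It is the unique adapted solution of the noisy FBEE \cite{MPY}. If $g=0$, then $\psi$ is a bounded martingale and $\K^\e(t_0,y)=\E h(Y(T))$.

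We use the maximum principle in the following form. Let $\beta$ be continuous, locally Lipschitz in $y$ and of linear growth, and let $c$ be bounded. If $F$ is a classical solution of $F_t+\beta\cdot\nabla F+\e\tr(aF_{yy})+cF=0$ with polynomial growth, and $F\ge0$ at the final time, then $F\ge0$. We also need a gradient estimate, whose proof is in the appendix.

\begin{proposition}\label{grad}
Let {\rm(H0)} hold. Let $F\in C_b^\infty([t,t+\sigma]\times\R^n)$ solve $F_t+\beta\cdot\nabla F+\e\tr(aF_{yy})=0$, where $|\beta|\le N\sqrt{\e/\sigma}$. Then
\[
\|\nabla F(t)\|_\infty\le C\min\Big\{\|\nabla F(t+\sigma)\|_\infty,\ \frac{\|F(t+\sigma)\|_\infty}{\sqrt{\e\sigma}}\Big\},
\]
where $C$ depends only on $n$, $N$ and $a(\cdot)$.
\end{proposition}

Taking $\sigma=\min\{\e,T-t\}$, we see that the solution of \eqref{sys} with $g=0$ satisfies
\begin{equation}\label{crude}
\|\K^\e_y\|_\infty\le C/\e.
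\end{equation}

\section{A Lyapunov Inequality and a Priori Estimates}

Write $y=(\xi,y')\in\R\times\R^{n-1}$, where $n=1$ is allowed, and put $J=(-2,2)$. Fix an even convex function $\Phi_0\in C^\infty(J)$ with $\Phi_0\ge0$, whose zero set is $[-1,1]$, and such that $\Phi_0'(k)=1/(2-k)$ near $k=2$. We assume the following.

\medskip
{\bf(H2)} The function $\ell\in C^\infty([0,T])$ is nonnegative, vanishes only at $t_*\in(0,T)$, and is nondecreasing on $[t_*,T]$. Moreover $\Phi(k,y')=\Phi_0(k)+\Phi_1(k,y')$, where $\Phi_1\in C_b^\infty([-2,2]\times\R^{n-1})$ and $\partial_k^2\Phi_1\ge-\ell(T)/2$.
\medskip

The {\it terminal value generated by $(\ell,\Phi)$} is the function $U_T:\R^n\to J$ defined by
\begin{equation}\label{UT}
\xi=\ell(T)U_T+\Phi_k(U_T,y').
\end{equation}
It is increasing in $\xi$. It belongs to $C_b^\infty$ by the implicit function theorem, applied with the variable $1/\xi$ when $|\xi|$ is large.

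Let $\beta=\beta(t,y')\in C_b^\infty$ take values in $\R^{n-1}$. It may depend on $\e$, but not on $\xi$. Let $U\in C_b^\infty$ solve
\begin{equation}\label{U}
\cL U=0,\quad U(T,\cdot)=U_T,\qquad\text{where }\ \cL F=F_t+\dot\ell\,UF_\xi+\beta\cdot\nabla_{y'}F+\e\tr(aF_{yy}).
\end{equation}
Let $Y=(Y_1,Y')$ be the diffusion with drift $(\dot\ell U,\beta)$ and noise $\sqrt{2\e}\,dW$, issued from $(t_0,y)$. Then $M(t)=U(t,Y(t))$ is a martingale with values in $J$. We denote the convex envelope on $J$ by $\co$.

\begin{proposition}\label{lyap}
Let {\rm(H0)} and {\rm(H2)} hold, let $t_0<t_*$, and put $\ell_0=\ell(t_0)$. Let $\bar\Phi=\Phi_0+\bar\Phi_1$ with $\bar\Phi_1\in C([-2,2])$, and put
\[
\gamma=\E\max_{|k|\le2}\big|\Phi_1(k,Y'(T))-\bar\Phi_1(k)\big|.
\]
Then, for every $k\in J$,
\begin{equation}\label{key}
\E\bar\Phi(M(T))+\frac12\E\int_{t_0}^T\ell\,d\lan M\ran+\frac{(\xi-\ell_0M(t_0))^2}{2\ell_0}
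\le\co\bar\Phi(k)+\frac{(\xi-\ell_0k)^2}{2\ell_0}+2\gamma+C\sqrt\e,
\end{equation}
where $C$ depends only on $T$ and $\max a_{11}$.
\end{proposition}

\begin{proof}
Put
\[
S_T(y)=\max_{k\in J}\big[k\xi-\tfrac12\ell(T)k^2-\Phi(k,y')\big].
\]
The maximum is attained at $k=U_T(y)$. Hence $\partial_\xi S_T=U_T$ and $\nabla S_T\in C_b^\infty$. Let $S$ be the solution of linear growth of the linear problem
\begin{equation}\label{S}
S_t+\beta\cdot\nabla_{y'}S+\e\tr(aS_{yy})=-\tfrac12\dot\ell\,U^2,\qquad S(T,\cdot)=S_T.
\end{equation}
Since $\beta$ is independent of $\xi$, the functions $S_\xi$ and $U$ solve the same linear problem. Thus $S_\xi=U$ and $\cL S=\frac12\dot\ell U^2$.

We first bound $S$ from below. The process $Y'$ is a diffusion by itself. So $\gamma$, as a function of the starting point, is a bounded solution $\gamma(t,y')$ of the homogeneous version of \eqref{S}. For constants $k$ and $c$, the function
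\[
D=S-k\xi+\tfrac12\ell k^2+c+\gamma
\]
has $D_\xi=U-k$, and therefore solves
\[
D_t+\tfrac12\dot\ell(U+k)D_\xi+\beta\cdot\nabla_{y'}D+\e\tr(aD_{yy})=0.
\]
For $c=\bar\Phi(k)$ we have $D(T,\cdot)\ge0$. The maximum principle gives
\begin{equation}\label{low1}
S\ge k\xi-\tfrac12\ell k^2-\bar\Phi(k)-\gamma\qquad\text{on }[0,T]\times\R^n,\quad k\in J.
\end{equation}
At $t=t_*$ the quadratic term vanishes. Taking convex combinations in $k$, we may replace $\bar\Phi$ by $\co\bar\Phi$ at that time. The maximum principle on $[t_0,t_*]$, now with $c=\co\bar\Phi(k)$, yields
\begin{equation}\label{low2}
S(t_0,y)\ge k\xi-\tfrac12\ell_0k^2-\co\bar\Phi(k)-\gamma.
\end{equation}

Next consider the Lyapunov function $\Lambda=\xi U-\frac12\ell U^2-S$. It satisfies $\Lambda(T,y)=\Phi(U_T(y),y')$. We have
\[
\cL(\xi U)=\dot\ell U^2+2\e(a\nabla U)_1,\qquad
\cL(\tfrac12\ell U^2)=\tfrac12\dot\ell U^2+\e\ell\,a\nabla U\cdot\nabla U,
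\]
so that
\[
\cL\Lambda=2\e(a\nabla U)_1-\e\ell\,a\nabla U\cdot\nabla U.
\]
Now $d\lan M\ran=2\e\,a\nabla U\cdot\nabla U\,dt$ and $\E\lan M\ran_T\le4$. By the Cauchy--Schwarz inequality,
\[
\E\int_{t_0}^T2\e\,|(a\nabla U)_1|\,dt\le2\big(2\e T\max a_{11}\big)^{1/2}.
\]
It\^o's formula therefore gives
\[
\E\bar\Phi(M(T))-\gamma+\frac12\E\int_{t_0}^T\ell\,d\lan M\ran\le\Lambda(t_0,y)+C\sqrt\e.
\]
Insert \eqref{low2} into $\Lambda(t_0,y)$ and complete the two squares. This proves \eqref{key}.
\end{proof}

In one dimension we need some further estimates. They compare $U$ with the exact solution $\xi/\ell(t)$.

\begin{lemma}\label{one}
Let {\rm(H0)} and {\rm(H2)} hold with $n=1$ and $\Phi\ge0$. For $t\in(t_*,T]$ put
\[
H(t,\xi)=\frac{\xi^2}{2\ell(t)}+\e\int_t^T\frac a\ell\,ds-S(t,\xi),\qquad\nu(t)=2\e\int_t^T\frac a{\ell^2}\,ds.
\]
{\rm(i)} We have $U_\xi\ge0$, $H_\xi=\xi/\ell-U$ and $H_{\xi\xi}\le1/\ell$. If $G$ is a centered Gaussian variable of variance $\nu(t)$, then
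\begin{equation}\label{H}
0\le H(t,\ell(t)\zeta)\le\E H\big(T,\ell(T)(\zeta+G)\big),\qquad\zeta\in\R,
\end{equation}
and $H(T,\ell(T)\zeta)=\min_{k\in J}\big[\frac12\ell(T)(\zeta-k)^2+\Phi(k)\big]$.

\noindent{\rm(ii)} If $\Phi=\Phi_0$, then $U_\xi\le1/\ell(t)$ for $t\ne t_*$, and
\begin{equation}\label{layer}
|U(t,\xi)|\ge1-\frac1{|\xi|}\Big(\frac{\ell(t)}2+\e\int_t^T\frac a\ell\,ds\Big),\qquad t>t_*,\ \xi\ne0.
\end{equation}
\end{lemma}

\begin{proof}
(i) The function $q=U_\xi$ solves $\cL q+\dot\ell q^2=0$ and $q(T,\cdot)\ge0$. Hence $q\ge0$, and the statements about $H_\xi$ and $H_{\xi\xi}$ follow. The formula for $H(T,\cdot)$ comes from the definition of $S_T$. By \eqref{S},
\[
H_t+\tfrac12\dot\ell\Big(\frac\xi\ell+U\Big)H_\xi+\e aH_{\xi\xi}=0,
\]
so $H\ge0$. This equation can also be written as
\[
H_t+\frac{\dot\ell}\ell\,\xi H_\xi+\e aH_{\xi\xi}=\tfrac12\dot\ell H_\xi^2\ge0.
\]
Thus $H$ is a submartingale along the process $s\mapsto\ell(s)\big(\zeta+\sqrt{2\e}\int_t^s\ell^{-1}dW\big)$. This gives \eqref{H}.

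(ii) On either side of $t_*$, the function $F=1/\ell-q$ solves $\cL F+\dot\ell(1/\ell+q)F=0$. It is nonnegative at $T$, by \eqref{UT} and the convexity of $\Phi_0$. It is nonnegative just before $t_*$, because $q$ is bounded for fixed $\e$. Hence $F\ge0$ for all $t\ne t_*$.

Finally, \eqref{low1} with $\bar\Phi=\Phi_0$ and $k=\pm1$ gives $S\ge|\xi|-\ell/2$, while $H\ge0$ gives $S(t,0)\le\e\int_t^Ta/\ell\,ds$. Since $S$ is convex, $\xi U(t,\xi)\ge S(t,\xi)-S(t,0)$. This proves \eqref{layer}.
\end{proof}

\section{Construction of Oscillating Decoupling Fields}

In this section $n=3$, $T=4$, $y=(\xi,z,v)$, $g=0$, and
\begin{equation}\label{B3}
B(t)\psi=\big(2(t-3)\psi_1,\ 2(t-2)\psi_2,\ \psi_2\big).
\end{equation}
To define $h$, put
\[
\rho(k)=\big|k^2-\tfrac14\big|,\qquad\omega(\rho)=\sqrt{\log\log(16/\rho)},\qquad p(\omega,w)=\cos(\omega w)+\tfrac12\sin\omega.
\]
For $|k|\le2$ and $w\in\R$, and with $\rho=\rho(k)$, let
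\[
\mu(k)=\eta\,e^{-1/\rho},\qquad\delta(k,w)=\eta\exp\big(-\rho^{-1/8}-w^2\big)\,p(\omega(\rho),w).
\]
Both functions are set equal to zero at $k=\pm\frac12$. Differentiation only produces factors bounded by powers of $1/\rho$ and $1+|w|$. Hence both functions belong to $C_b^\infty$ and vanish to infinite order at $k=\pm\frac12$. Fix $\eta>0$ so small that $|\mu''|\le2$ and $|\delta|\le\frac14$.

Let $V_T(z)$ be the terminal value generated by
\begin{equation}\label{lensV}
\ell(t)=(t-2)^2,\qquad\Phi(k)=\Phi_0(k)+\mu(k).
\end{equation}
Let $U_T(\xi,z,v)$ be the terminal value generated by
\begin{equation}\label{lensU}
\ell(t)=(t-3)^2,\qquad\Phi(k,z,v)=\Phi_0(k)+\delta\big(V_T(z),v-2V_T(z)\big)\,k^2.
\end{equation}
Both pairs satisfy (H2). We take
\begin{equation}\label{h3}
h=(U_T,V_T,U_T^2)\in C_b^\infty(\R^3;\R^3),
\end{equation}
and write the solution of \eqref{sys} as $\K^\e=(U^\e,V^\e,\Theta^\e)$.

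The system is triangular. Let $V(t,z)$ solve \eqref{U} for the data \eqref{lensV}, with $n=1$ and covariance $a_{22}$. Then $V^\e-V$ solves a linear homogeneous equation and vanishes at $T$, so $V^\e=V$. Consequently $U^\e$ solves \eqref{U} for the data \eqref{lensU}, with $\beta=(2(t-2)V^\e,V^\e)$.

Define
\[
\cO=\Big\{(t,y):\ 0\le t<2,\ |\xi|<(3-t)^2,\ |z|<\tfrac12(2-t)^2\Big\},
\]
and, for $(t,y)\in\cO$ and small $\e$,
\begin{equation}\label{aw}
\alpha=\frac\xi{(3-t)^2},\qquad w=v+\frac z{2-t},\qquad\omega_\e=\sqrt{\log\log\log(1/\e)}.
\end{equation}

\begin{theorem}\label{three}
Let $a(\cdot)$ be any covariance satisfying {\rm(H0)}, and let $B$ and $h$ be given by \eqref{B3} and \eqref{h3}. Let $c>0$. Then, as $\e\to0$, uniformly on compact subsets of $\cO$,
\begin{equation}\label{wave}
\Theta^\e(t,y)=\begin{cases}\alpha^2+o(1),&\text{where }\ p(\omega_\e,w)\ge c,\\[1mm]1+o(1),&\text{where }\ p(\omega_\e,w)\le-c.\end{cases}
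\end{equation}
\end{theorem}

\begin{proof}
Let $(Y,\psi)$ be the characteristic issued from a point $(t_0,y)$ of a compact subset of $\cO$. The numbers $\alpha$ and $w$ refer to this point, and all estimates are uniform with respect to it. Put $L=\log(1/\e)$, and let $\e$ be small. We have to compute
\[
\Theta^\e(t_0,y)=\E\psi_1(4)^2.
\]

{\it Step 1. The costate $\psi_2$ ends near $\pm\frac12$.} Apply Proposition \ref{lyap} to $V^\e$, with $\bar\Phi=\Phi_0+\mu$, $\gamma=0$ and $k=z/(2-t_0)^2$. Since $|k|<\frac12$, we have $\co\bar\Phi(k)=0$. Thus
\begin{equation}\label{s1}
\E\mu(\psi_2(4))+\E\int_{t_0}^4(t-2)^2d\lan\psi_2\ran+\Big|\psi_2(t_0)-\frac z{(2-t_0)^2}\Big|^2\le C\sqrt\e.
\end{equation}
By Markov's inequality,
\begin{equation}\label{upper}
\PP\big(\rho(\psi_2(4))>4/L\big)\le C\e^{1/4}.
\end{equation}
The process $\tilde w(t)=Y_3(t)-(t-2)\psi_2(t)$ satisfies $d\tilde w=\sqrt{2\e}\,dW_3-(t-2)\,d\psi_2$. So \eqref{s1} also gives
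\begin{equation}\label{frozen}
\sup_{t_0\le t\le4}\E|\tilde w(t)-w|^2+\E\big|\psi_2(4)-\psi_2(\tfrac52)\big|^2\le C\sqrt\e.
\end{equation}

{\it Step 2. It does not end too near $\pm\frac12$.} We claim that
\begin{equation}\label{lower}
\PP\big(\rho(\psi_2(4))<L^{-4}\big)\le C/L.
\end{equation}
We apply Lemma \ref{one} to $V^\e$, so that $\ell=(t-2)^2$ in this step. Choose $t_\e\in(2,4)$ with $\nu(t_\e)=L^{-6}$. Since $\nu(2+\e^{1/3})$ is bounded below by a positive constant, $t_\e\ge2+\e^{1/3}$. Fix $k_0\in\{\pm\frac12\}$ and put $r=L^{-2}$.

For $|\zeta-k_0|\le3r$ we have $\rho(\zeta)\le4r$, and hence $H(4,4\zeta)\le\mu(\zeta)\le Ce^{-L^2/4}$. For all $\zeta$ we have $H(4,4\zeta)\le C(1+\zeta^2)$. If $t\ge t_\e$, the Gaussian variable in \eqref{H} satisfies $\PP(|G|>r)\le2e^{-L^2/2}$. Thus \eqref{H} and the Cauchy--Schwarz inequality give
\[
0\le H(t,\ell(t)\zeta)\le Ce^{-L^2/4},\qquad t\in[t_\e,4],\quad|\zeta-k_0|\le2r.
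\]
Since $H_{zz}\le1/\ell$, we have
\[
0\le H(t,\ell\zeta+\ell s)\le H(t,\ell\zeta)+\ell sH_z(t,\ell\zeta)+\tfrac12\ell s^2.
\]
Taking $s=\pm e^{-L^2/8}$, we find $|H_z(t,\ell\zeta)|\le Ce^{-L^2/8}/\ell$ in the same region.

On $[t_\e,4]$, the process $\zeta(t)=Y_2(t)/\ell(t)$ satisfies
\[
d\zeta=-\frac{\dot\ell}\ell H_z(t,Y_2)\,dt+dN,\qquad N(t)=\sqrt{2\e}\int_{t_\e}^t\ell^{-1}dW_2.
\]
While $|\zeta-k_0|\le r$, its drift is at most $Ce^{-L^2/8}(t_\e-2)^{-3}\le\e$ in absolute value. Also,
\[
\PP\big(\sup_t|N(t)|>r/4\big)\le2e^{-L^2/32}.
\]

Suppose that $\rho(\psi_2(4))<L^{-4}$ and $\sup|N|\le r/4$. Then $|\psi_2(4)-k_0|\le2L^{-4}$ for one choice of $k_0$. By \eqref{UT}, $\zeta(4)=\psi_2(4)+\frac14\mu'(\psi_2(4))$, so $|\zeta(4)-k_0|\le3L^{-4}$. It follows that $|\zeta-k_0|<r$ throughout $[t_\e,4]$. Otherwise, integration from the last time at which $|\zeta-k_0|=r$ would give $r-3L^{-4}\le2\e+r/2$, which is false. Consequently,
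\[
|\zeta(t_\e)+N(4)-k_0|\le4L^{-4}.
\]
The variable $N(4)$ is Gaussian with standard deviation $L^{-3}$, and it is independent of $\zeta(t_\e)$. So the last event has probability at most $C/L$. This proves \eqref{lower}.

\medskip
{\it Step 3. The sign of $\delta$.} The coefficient of $k^2$ in \eqref{lensU}, evaluated at $Y(4)$, is $\delta_T=\delta(\psi_2(4),\tilde w(4))$. By \eqref{upper},
\begin{equation}\label{small}
\E|\delta_T|\to0.
\end{equation}
Put
\[
\bar\delta=\delta\big(\psi_2(\tfrac52),\tilde w(\tfrac52)\big),\qquad\bar\gamma=4\,\E\big[|\delta_T-\bar\delta|\bigm|\cF_{5/2}\big].
\]
Since $\delta$ is Lipschitz, \eqref{frozen} gives $\E\bar\gamma\le C\e^{1/4}$. By \eqref{upper}--\eqref{lower}, with probability tending to one we have
\[
L^{-4}\le\rho(\psi_2(4))\le4/L,\qquad|\tilde w(4)-w|+|\delta_T-\bar\delta|+\bar\gamma\le\e^{1/8}.
\]
On this event, with $\rho=\rho(\psi_2(4))$, we have $\log L\le\log(16/\rho)\le5\log L$. Hence $0\le\omega(\rho)^2-\omega_\e^2\le\log5$, and so $\omega(\rho)=\omega_\e+o(1)$. Therefore
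\[
p\big(\omega(\rho),\tilde w(4)\big)=p(\omega_\e,w)+o(1),\qquad\exp(-\rho^{-1/8})\ge e^{-\sqrt L}.
\]
Note that $e^{-\sqrt L}$ decays more slowly than any power of $\e$. We conclude that
\begin{equation}\label{sign}
\pm p(\omega_\e,w)\ge c\quad\Longrightarrow\quad\PP\big(\pm\bar\delta\ge\e^{1/16},\ \bar\gamma\le\e^{1/8}\big)=1-o(1).
\end{equation}

{\it Step 4. The costate $\psi_1$.} Apply Proposition \ref{lyap} to $U^\e$, with $\bar\Phi=\Phi_0$ and $k=\alpha$. Here $\gamma=4\E|\delta_T|\to0$ by \eqref{small}, and $(t-3)^2\ge\frac14$ on $[t_0,\frac52]$. Writing $m=\psi_1(\frac52)$, we obtain
\begin{equation}\label{s4}
\E\Phi_0(\psi_1(4))\to0,\qquad\E|m-\alpha|^2\to0.
\end{equation}
The first relation implies $\E\psi_1(4)^2\le1+o(1)$.

Apply Proposition \ref{lyap} to $U^\e$ again, now from the point $(\frac52,Y(\frac52))$. Take $\bar\Phi(k)=\Phi_0(k)+\bar\delta k^2$, and choose $k=m$ in \eqref{key}. By the Markov property,
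\begin{equation}\label{cond}
\E\big[\Phi_0(\psi_1(4))+\bar\delta\,\psi_1(4)^2\bigm|\cF_{5/2}\big]\le\co\bar\Phi(m)+2\bar\gamma+C\sqrt\e.
\end{equation}
By \eqref{s4}, $|m|\le1$ with probability tending to one. We work on the intersection of this event with the event in \eqref{sign}.

If $p(\omega_\e,w)\ge c$, then $\co\bar\Phi(m)=\bar\delta m^2$. Since $\Phi_0\ge0$, \eqref{cond} and Jensen's inequality give
\[
m^2\le\E\big[\psi_1(4)^2\bigm|\cF_{5/2}\big]\le m^2+C\e^{1/16}.
\]
Hence $\E\psi_1(4)^2=\alpha^2+o(1)$.

If $p(\omega_\e,w)\le-c$, we use $\co\bar\Phi(m)\le\bar\Phi(\pm1)=\bar\delta$. Dividing \eqref{cond} by $\bar\delta<0$, we get
\[
\E\big[\psi_1(4)^2\bigm|\cF_{5/2}\big]\ge1-C\e^{1/16}.
\]
Hence $\E\psi_1(4)^2=1+o(1)$. This proves \eqref{wave}.
\end{proof}

\begin{corollary}\label{cor}
Let $E$ be a bounded set of positive measure in $\cO$, or in one time slice of $\cO$.

{\rm(i)} There is no sequence $\e_j\to0$ along which $\Theta^{\e_j}$ converges in measure on $E$.

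{\rm(ii)} The family $\Theta^\e$ has no weak limit in $L^2(E)$.

{\rm(iii)} At each point of $\cO$ with $w\ne0$, we have $\liminf_{\e\to0}\Theta^\e\le\alpha^2<1\le\limsup_{\e\to0}\Theta^\e$.
\end{corollary}

\begin{proof}
Let $\e_j\to0$. After passing to a subsequence, $\sin\omega_{\e_j}\to s\in[-1,1]$. For each $t$, $w$ is a nonzero linear function of $y$. By periodic averaging, the indicator of $\{p(\omega_{\e_j},w)>0\}$ converges weakly to the constant
\[
\vartheta=\pi^{-1}\arccos(-s/2)\in[\tfrac13,\tfrac23].
\]
The set $\{|p(\omega_{\e_j},w)|<c\}$ has asymptotic density $O(c)$. Using \eqref{wave} and then letting $c\to0$, we find that for every continuous $F$,
\[
F(\Theta^{\e_j})\rightharpoonup\vartheta F(\alpha^2)+(1-\vartheta)F(1)\qquad\text{in }L^2(E).
\]
The weak limit of $(\Theta^{\e_j})^2$ exceeds the square of the weak limit of $\Theta^{\e_j}$ by $\vartheta(1-\vartheta)(1-\alpha^2)^2>0$. Since $\Theta^\e$ is bounded, this proves (i).

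The function $\omega_\e$ is continuous and tends to infinity. So every $s\in[-1,1]$ occurs, which proves (ii). For (iii), choose $\e$ with $\cos(\omega_\e w)=\pm1$, and use \eqref{wave} with $c=\frac12$.
\end{proof}

\section{The Two-Dimensional Case}

If we only want to prevent convergence of the whole family, one zero of $\ell$ is enough. We make the apparent order of this zero depend on the scale. Let $T=2$, and put
\begin{equation}\label{flat}
\kappa(s)=2+s\sin^2\sqrt s,\qquad\ell(1\pm e^{-s})=\exp\Big(-\int_0^s\kappa\Big)\quad(s\ge0),\qquad\ell(1)=0.
\end{equation}
The derivatives of $\kappa$ grow at most polynomially, and $\int_0^s\kappa\sim s^2/4$. Hence $\ell\in C^\infty([0,2])$, and (H2) holds with $t_*=1$ and $\Phi=\Phi_0$. Let $U_T(\xi)$ be the terminal value generated by $(\ell,\Phi_0)$. In $\R^2$, with $\xi=y_1$, take
\begin{equation}\label{B2}
B(t)\psi=(\dot\ell(t)\psi_1,0),\qquad g=0,\qquad h=(U_T,U_T^2).
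\end{equation}
The solution $\K^\e=(U^\e,\Theta^\e)$ of \eqref{sys} depends only on $(t,\xi)$, and $U^\e$ solves \eqref{U} with $n=1$.

\begin{theorem}\label{two}
There are sequences $\e_j\to0$ and $\e_j'\to0$ with the following property. For every covariance satisfying {\rm(H0)}, the solution corresponding to \eqref{B2} satisfies
\begin{equation}\label{twolim}
\limsup_{j\to\infty}\Theta^{\e_j}(t,\xi)<1=\lim_{j\to\infty}\Theta^{\e_j'}(t,\xi),\qquad0\le t<1,\quad|\xi|<\ell(t).
\end{equation}
In particular, $\K^\e$ has no limit at any point of this region, and no weak limit there.
\end{theorem}

\begin{proof}
Consider the characteristic issued from a point $(t_0,\xi)$ of the region, and put $\alpha=\xi/\ell(t_0)\in(-1,1)$. Again $\Theta^\e(t_0,\xi)=\E\psi_1(2)^2$. Proposition \ref{lyap}, with $\bar\Phi=\Phi_0$ and $k=\alpha$, gives
\begin{equation}\label{t1}
\psi_1(t_0)\to\alpha,\qquad(|\psi_1(2)|-1)^+\to0\ \text{ in probability}.
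\end{equation}

{\it The first sequence.} Let $s_j=(j\pi)^2$, $\sigma=e^{-s_j}$, $\lambda=\ell(1+\sigma)$ and $\e_j=\lambda^2/\sigma$. Since $\kappa\ge2$, we have $\e_j\le\sigma^3\to0$. From $|\sin\sqrt s|\le|\sqrt s-\sqrt{s_j}|$ we get $\kappa(s)\le2+(s-s_j)^2$. Hence, for $s\ge s_j-\log2$,
\[
|\dot\ell(1\pm e^{-s})|=\frac\lambda\sigma\,\kappa(s)\exp\Big(-\int_{s_j}^s(\kappa-1)\Big)\le C\frac\lambda\sigma=C\sqrt{\e_j/\sigma}.
\]
By Proposition \ref{grad}, $|U^{\e_j}_\xi|\le C/\lambda$ for $|t-1|\le\sigma$. For $|t-1|\ge\sigma$, Lemma \ref{one} and $\kappa\ge2$ give
\[
0\le U^{\e_j}_\xi\le\frac1{\ell(t)}\le\frac{\sigma^2}{\lambda(t-1)^2}.
\]
Therefore, almost surely,
\[
\lan\psi_1\ran_2\le C\e_j\int_0^2\|U^{\e_j}_\xi(t)\|_\infty^2\,dt\le C_0\,\frac{\e_j\sigma}{\lambda^2}=C_0,
\]
with $C_0$ independent of $j$. Represent $\psi_1-\psi_1(t_0)$ as a time-changed Brownian motion. With a fixed positive probability, this Brownian motion stays within $(1-|\alpha|)/2$ of zero up to time $C_0$. Together with \eqref{t1}, this gives $\limsup_j\E\psi_1(2)^2<1$.

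\medskip
{\it The second sequence.} Now let $s_j=(j+\frac12)^2\pi^2$, and define $\sigma$ and $\lambda$ as before. This time $\kappa\ge s_j$ on $[s_j-1,s_j]$. Since $\kappa\ge2$ everywhere, dominated convergence gives
\[
I_j:=\int_{1+\sigma}^2\frac{dt}{\ell(t)}=\frac\sigma\lambda\int_0^{s_j}\exp\Big(-\int_{s_j-u}^{s_j}(\kappa-1)\Big)du=o(\sigma/\lambda).
\]
Put $\e_j'=\lambda/I_j$. Then $\e_j'\to0$ and $\e_j'\sigma/\lambda^2\to\infty$. By \eqref{layer},
\[
|\psi_1(1+\sigma)|\ge1-\frac{C\lambda}{|Y_1(1+\sigma)|}.
\]
On $[1,1+\sigma]$, the drift moves $Y_1$ by at most $2\lambda$. The noise adds a Gaussian variable, independent of $Y_1(1)$, with variance at least $\e_j'\sigma/C$. Thus $|Y_1(1+\sigma)|/\lambda\to\infty$ in probability. It follows that
\[
\E\psi_1(2)^2\ge\E\psi_1(1+\sigma)^2\ge1-o(1).
\]
The reverse inequality follows from \eqref{t1}. This proves \eqref{twolim}, and Fatou's lemma excludes a weak limit.
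\end{proof}

For $n=1$, equation \eqref{sys} is a viscous scalar balance law, and for constant $a$ its solutions converge in $L^1_{\rm loc}$ by \cite{Kruzhkov}. So the dimension in Theorem \ref{two} cannot be lowered.

\section{The Burgers System}

We now fix a constant positive definite $d\times d$ matrix $\Sigma$ and take $B=-I$. Equation \eqref{sys} becomes
\begin{equation}\label{burgers}
\K^\e_t-\K^\e_y\K^\e+\e\tr(\Sigma\K^\e_{yy})+g=0,\qquad\K^\e(T,\cdot)=h.
\end{equation}
The time-dependent coefficients of the last two sections can be produced by shear flows. We treat two cases.

\medskip
{\it Case 1.} Let $d\ge5$ and $T=4$. Put
\[
P(t)y=\big(y_1+(t-3)y_2,\ y_3+(t-2)y_4,\ y_4\big),\qquad a(t)=P(t)\Sigma P(t)^*.
\]
Let $(U,V,\Theta)$ be the solution of Section 4 for this covariance, evaluated at $(t,P(t)y)$. Define
\[
\K^\circ=\big(y_2-(t-3)U,\ -U,\ y_4-(t-2)V,\ -V,\ \Theta,\ 0,\dots,0\big),\qquad g^\circ=0.
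\]

{\it Case 2.} Let $d\ge3$, $T=2$, and let $\ell$ be given by \eqref{flat}. Put $P(t)y=(y_1+\frac12\dot\ell y_2,\ y_2)$ and $a=P\Sigma P^*$. Let $(U,\Theta)$ be the solution of Section 5, evaluated at $(t,P(t)y)$. Define
\[
\K^\circ=\big(\tfrac12\ddot\ell\,y_2-\tfrac12\dot\ell\,U,\ -U,\ \Theta,\ 0,\dots,0\big),\qquad g^\circ=\big(-\tfrac12\ell^{(3)}y_2,\ 0,\dots,0\big).
\]

In both cases $P(t)$ is onto, so (H0) holds. The terminal value $h^\circ=\K^\circ(T,\cdot)$ does not depend on $\e$ or $\Sigma$.

\begin{lemma}\label{lift}
In both cases, $\K^\circ$ solves \eqref{burgers} with data $(g^\circ,h^\circ)$, and $|\K^\circ_y|\le C/\e$.
\end{lemma}

\begin{proof}
Let $\cL^\circ F=F_t-\K^\circ\cdot\nabla F+\e\tr(\Sigma F_{yy})$. In Case 2 we have $\cL^\circ y_2=U$ and
\[
\cL^\circ\big(y_1+\tfrac12\dot\ell y_2\big)=\tfrac12\ddot\ell y_2-\K^\circ_1-\tfrac12\dot\ell\,\K^\circ_2=\dot\ell\,U.
\]
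By the chain rule and \eqref{sys}, $\cL^\circ U=\cL^\circ\Theta=0$. Hence
\[
\cL^\circ\K^\circ_1=\tfrac12\ell^{(3)}y_2+\tfrac12\ddot\ell\,U-\tfrac12\ddot\ell\,U=-g_1^\circ.
\]
In Case 1, the same computation applies to $(y_1,y_2)$ with $\ell=(t-3)^2$, and to $(y_3,y_4)$ with $\ell=(t-2)^2$. It gives
\[
\cL^\circ(P(t)y)=\big(2(t-3)U,\ 2(t-2)V,\ V\big),
\]
which is the drift \eqref{B3}. So $\cL^\circ$ annihilates $U$, $V$ and $\Theta$. As $\ell^{(3)}=0$, it annihilates $\K^\circ$. The gradient bound follows from \eqref{crude}.
\end{proof}

The data $(g^\circ,h^\circ)$ grow linearly. The next lemma allows us to cut them off. For a vector $y$, write $\hat y=(y_2,y_4)$ in Case 1 and $\hat y=y_2$ in Case 2.

\begin{lemma}\label{loc}
For every $N>0$ there is $R>0$ with the following property. Let $g,h\in C_b^\infty$ coincide with $g^\circ,h^\circ$ for $|y|\le R$, and suppose that
\begin{equation}\label{cut}
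\hat g=0,\qquad|\hat h|\le N,\qquad|g|+|h|\le N(1+|\hat y|).
\end{equation}
Then the solution of \eqref{burgers} satisfies $|\K^\e-\K^\circ|\le Ce^{-1/\e}$ for $t\in[0,T]$ and $|y|\le1$.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $R$. Let $Y$ be the characteristic of $\K^\e$ issued from $(t_0,y)$. Then
\[
\K^\e(t_0,y)=\E\Big[h(Y(T))+\int_{t_0}^Tg(t,Y(t))\,dt\Big].
\]
By \eqref{cut}, the drift of $\hat Y$ is bounded by $N$. Hence $\E|\hat Y(t)|\le|\hat y|+C$, and the same formula gives $|\K^\e|\le C_1(1+|y|)$. Enlarge $C_1$ so that also $|\K^\circ_y|\le C_1/\e$.

Now let $|y|\le1$ and $Y^*=\sup_t|Y(t)|$. By Gronwall's inequality,
\begin{equation}\label{Ystar}
1+Y^*\le e^{C_1T}\Big(2+\sqrt{2\e}\,\sup_t|W(t)-W(t_0)|\Big).
\end{equation}
The difference $D=\K^\e-\K^\circ$ solves
\[
D_t-D_y\K^\e+\e\tr(\Sigma D_{yy})=\K^\circ_yD-(g-g^\circ).
\]
Apply It\^o's formula along $Y$, and then Gronwall's inequality to $\E|D(t,Y(t))|$. This gives
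\[
|D(t_0,y)|\le Ce^{C_1T/\e}\,\E\big[(1+Y^*)\mathbf 1_{\{Y^*>R\}}\big].
\]
For $R\ge4e^{C_1T}$, \eqref{Ystar} and the Gaussian tail bound show that the expectation is at most $Ce^{-c_1R^2/\e}$, with $c_1>0$. Choose $R$ so that also $c_1R^2\ge C_1T+1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\ge5$, $T=4$, $g=0$ and $\Sigma>0$. There exists $h\in C_c^\infty(\R^d;\R^d)$ with the following properties.

{\rm(i)} For every $x\in\R^d$, FBEE \eqref{free} has a unique solution, and it depends smoothly on $x$.

{\rm(ii)} For every $c>0$, the solution of \eqref{burgers} satisfies, uniformly on $Q=[0,1]\times\{|y|\le\frac14\}$ as $\e\to0$,
\[
\K^\e_5(t,y)=\begin{cases}\dfrac{(y_1-(3-t)y_2)^2}{(3-t)^4}+o(1),&\text{where }\ \cos\dfrac{\omega_\e y_3}{2-t}+\dfrac12\sin\omega_\e\ge c,\\[4mm]
1+o(1),&\text{where }\ \cos\dfrac{\omega_\e y_3}{2-t}+\dfrac12\sin\omega_\e\le-c.\end{cases}
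\]
Here $\omega_\e=\sqrt{\log\log\log(1/\e)}$.

{\rm(iii)} Let $E$ have positive measure in $Q$, or in one time slice of $Q$. Then no sequence $\K^{\e_j}$ with $\e_j\to0$ converges in measure on $E$, and $\K^\e$ has no weak limit in $L^2(E)$. Moreover, $\lim_{\e\to0}\K^\e(t,y)$ exists at no point of $Q$ with $y_3\ne0$.
\end{theorem}

\begin{proof}
In Case 1 we have $h^\circ(y)=M_0y+f(y)$, where
\[
M_0y=(y_2,0,y_4,0,\dots,0),\qquad f=(-U_T,-U_T,-2V_T,-V_T,U_T^2,0,\dots,0)\in C_b^\infty.
\]
Here $U_T$ and $V_T$ are evaluated at $(\xi,z,v)=(y_1+y_2,\,y_3+2y_4,\,y_4)$.

For $\lambda\in[0,1]$, consider the map $y\mapsto x=y+4M_0y+4\lambda f(y)$. It can be written as
\begin{gather*}
x_3-2x_4=z,\qquad x_4=v-4\lambda V_T(z),\qquad x_1-3x_2=\xi+8\lambda U_T(\xi,z,v),\\
x_2=y_2-4\lambda U_T,\qquad x_5=y_5+4\lambda U_T^2,\qquad x_i=y_i\quad(i>5).
\end{gather*}
This system is triangular, and its Jacobian determinant is $1+8\lambda\,\partial_\xi U_T\ge1$. Also $\det(I+4\lambda M_0)=1$. Thus the matrices
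\begin{equation}\label{mat}
I+4M_0+4\lambda f_y(y),\qquad I+4\lambda M_0\qquad(\lambda\in[0,1],\ y\in\R^d)
\end{equation}
form a bounded set on which the determinant is at least $1$.

Take $N=1+\|f\|_\infty$, and let $R$ be given by Lemma \ref{loc}. For $\theta>0$, choose $\chi_1,\chi_2\in C_c^\infty(\R^d;[0,1])$ with $\chi_1=1$ for $|y|\le R$, with $\chi_2=1$ on the support of $\chi_1$, and with $(1+|y|)|\nabla\chi_i|\le\theta$. Such functions exist because $\int^\infty dr/(1+r)=\infty$. Define
\[
h(y)=\chi_2(y)M_0y+\chi_1(y)f(y).
\]
Then \eqref{cut} holds. At each point, $I+4h_y$ is within $C\theta$ of one of the matrices \eqref{mat}. For small $\theta$, the map $y\mapsto y+4h(y)$ is therefore a local diffeomorphism. It equals the identity outside a compact set, so it is proper, and hence a diffeomorphism of $\R^d$. Solving \eqref{free} amounts to solving $y(4)+4h(y(4))=x$. This proves (i).

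For $(t,y)\in Q$, the point $P(t)y=(\xi,z,v)$ satisfies $|\xi|\le\frac{\sqrt2}4(3-t)$ and $|z|\le\frac{\sqrt2}4(2-t)$. So $(t,P(t)y)$ stays in a compact subset of $\cO$, and \eqref{aw} gives $w=y_3/(2-t)$. Now (ii) follows from Theorem \ref{three} and Lemmas \ref{lift} and \ref{loc}. The proof of Corollary \ref{cor} then gives (iii).
\end{proof}

The value $T=4$ is immaterial, since $\lambda\K^\e(\lambda t,y)$ solves the same equation with viscosity $\lambda\e$. If a force is allowed, convergence already fails in dimension three.

\begin{theorem}\label{forced}
Let $d\ge3$, $T=2$ and $\Sigma>0$. There exist $r_0>0$, $h\in C_c^\infty(\R^d;\R^d)$ and $g\in C_c^\infty([0,2]\times\R^d;\R^d)$, all independent of $\e$, such that the solution of \eqref{burgers} satisfies
\[
\limsup_{j\to\infty}\K_3^{\e_j}(t,y)<1=\lim_{j\to\infty}\K_3^{\e_j'}(t,y),\qquad0\le t\le\tfrac12,\quad|y|\le r_0,
\]
where $\e_j$ and $\e_j'$ are the sequences of Theorem \ref{two}.
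\end{theorem}

\begin{proof}
In Case 2, the pair $(g^\circ,h^\circ)$ satisfies \eqref{cut} for some $N$. Let $R$ be given by Lemma \ref{loc}. Multiply $g^\circ$ and $h^\circ$ by a function in $C_c^\infty(\R^d;[0,1])$ that equals $1$ for $|y|\le R$. Choose $r_0\le1$ so that $|y_1+\frac12\dot\ell(t)y_2|<\ell(t)$ for $t\le\frac12$ and $|y|\le r_0$. Now apply Lemma \ref{loc} and Theorem \ref{two}.
\end{proof}

\section{Two Illustrative Examples}

\begin{example}[An Unbounded Generator]
Let $X$ be infinite-dimensional. Let $A$ be self-adjoint and negative definite, with an orthonormal basis of eigenvectors, as in \cite[Section 4]{Yong}. The Dirichlet Laplacian on a bounded domain is an example. Let $\Pi$ be the projection onto the span of the first five eigenvectors, which we identify with $\R^5$. Let the noise have an injective trace class covariance $\Sigma$. Take the function $h_0$ given by Theorem \ref{main} for $\Pi\Sigma\Pi$, and put $T=4$ and
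\[
b(y,\psi)=-A\Pi y-\Pi\psi,\qquad g(y,\psi)=-A\Pi\psi,\qquad h(y)=h_0(\Pi y).
\]
These maps are smooth and globally Lipschitz.

With or without noise, the system splits. The pair $(\Pi y,\Pi\psi)$ solves the five-dimensional problem, $(I-\Pi)\psi=0$, and $(I-\Pi)y$ solves a linear forward equation. Hence \eqref{FBEE} has a unique mild solution for each $x\in X$. The decoupling field of the noisy system is $\K^\e(t,\Pi y)$, with $\K^\e$ as in Theorem \ref{main}, and it solves \eqref{PDEe} classically for $y$ in the domain of $A$. At $t=0$, no subsequence of these fields converges pointwise on any neighborhood of the origin in $X$.
\end{example}

\begin{example}[A Mean Field Game]
Let $d$, $T$ and $h$ be as in Theorem \ref{main}. A player has the state equation and cost
\[
d\mathsf x=\mathsf u\,dt+dW^0+\sqrt{2\e}\,dW,\qquad\E\Big[\frac12\int_0^T|\mathsf u|^2dt+h(m(T))\cdot\mathsf x(T)\Big].
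\]
Here $W$ is the common noise, $W^0$ is an independent Brownian motion, and $\mathsf x(0)=x$. The process $m$ is adapted to the common noise, and deterministic if $\e=0$. It is an equilibrium if $m(t)=\E[\mathsf x(t)\mid\cF_t]$ for the optimal state. As in \cite{DF}, the game is linear-quadratic in the state and the control, and nonlinear in the mean.

The optimal control is $\mathsf u=-\psi$, where $\psi(t)=\E[h(m(T))\mid\cF_t]$. Thus $m$ is an equilibrium exactly when $(m,\psi)$ solves the noisy version of \eqref{free}. There is a unique equilibrium $m^\e$ for each $\e\ge0$, including $\e=0$. For $\e>0$,
\[
\E m^\e(T)=x-T\,\K^\e(0,x),
\]
and $m^\e(T)$ is bounded in $L^2$. If $|x|\le\frac14$ and $x_3\ne0$, Theorem \ref{main} shows that the law of $m^\e(T)$ has no limit as $\e\to0$. So vanishing common noise selects neither a deterministic nor a randomized limit.
\end{example}

\section{Concluding Remarks}

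For smooth coefficients, vanishing viscosity does not in general produce a decoupling field, either as a weak limit or as an almost everywhere limit of a subsequence. A convergence theory for \eqref{PDEe} must therefore use some additional structure, and unique solvability of \eqref{FBEE} on $[0,T]$ is not enough. Our results do not settle the following questions.

\medskip
$\bullet$ Does the limit always exist for the Burgers system without a force when $d=2,3,4$? For general FBEEs in dimension two, is there always a convergent subsequence?

\medskip
$\bullet$ Our data vanish to infinite order at certain points, and we do not claim that the examples survive perturbation. Problem (V) remains open for real-analytic coefficients and for generic smooth ones.

\medskip
$\bullet$ The noise here is additive. We do not know whether a noise that depends on the state, chosen according to the coefficients, can always restore convergence.

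\begin{thebibliography}{99}

\bibitem{AV} S.~Armstrong and V.~Vicol, {\it Anomalous diffusion by fractal homogenization}, arXiv:2305.05048.

\bibitem{BLL} C.~Bertucci, J.-M.~Lasry and P.-L.~Lions, {\it Some remarks on mean field games}, Comm. Partial Differential Equations, 44 (2019), 205--227.

\bibitem{BB} S.~Bianchini and A.~Bressan, {\it Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math., 161 (2005), 223--342.

\bibitem{CDel} A.~Cecchin and F.~Delarue, {\it Selection by vanishing common noise for potential finite state mean field games}, Comm. Partial Differential Equations, 47 (2022), 89--168.

\bibitem{CDia} A.~Cecchin and J.~Dianetti, {\it Convergence for linear quadratic potential mean field games}, arXiv:2602.14842.

\bibitem{CH} J.-R.~Chazottes and M.~Hochman, {\it On the zero-temperature limit of Gibbs states}, Comm. Math. Phys., 297 (2010), 265--281.

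\bibitem{CCS} M.~Colombo, G.~Crippa and M.~Sorella, {\it Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence}, arXiv:2207.06833.

\bibitem{Delarue} F.~Delarue, {\it On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl., 99 (2002), 209--286.

\bibitem{DF} F.~Delarue and R.~Foguen Tchuendom, {\it Selection of equilibria in a linear quadratic mean-field game}, Stochastic Process. Appl., 130 (2020), 1000--1040.

\bibitem{DM} R.~J.~DiPerna and A.~J.~Majda, {\it Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys., 108 (1987), 667--689.

\bibitem{vER} A.~C.~D.~van Enter and W.~M.~Ruszel, {\it Chaotic temperature dependence at zero temperature}, J. Stat. Phys., 127 (2007), 567--573.

\bibitem{Evans} L.~C.~Evans, {\it Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal., 197 (2010), 1053--1088.

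\bibitem{Fleming} W.~H.~Fleming, {\it Stochastic control for small noise intensities}, SIAM J. Control, 9 (1971), 473--517.

\bibitem{GM} P.~J.~Graber and A.~R.~M\'esz\'aros, {\it On some mean field games and master equations through the lens of conservation laws}, arXiv:2208.10360.

\bibitem{Hopf} E.~Hopf, {\it Generalized solutions of non-linear equations of first order}, J. Math. Mech., 14 (1965), 951--973.

\bibitem{HT} L.~Huysmans and E.~S.~Titi, {\it Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation}, arXiv:2307.00809.

\bibitem{Kruzhkov} S.~N.~Kru\v zkov, {\it First order quasilinear equations in several independent variables}, Math. USSR-Sb., 10 (1970), 217--243.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

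\bibitem{MPY} J.~Ma, P.~Protter and J.~Yong, {\it Solving forward-backward stochastic differential equations explicitly --- a four step scheme}, Probab. Theory Related Fields, 98 (1994), 339--359.

\bibitem{MWZZ} J.~Ma, Z.~Wu, D.~Zhang and J.~Zhang, {\it On well-posedness of forward-backward SDEs --- a unified approach}, Ann. Appl. Probab., 25 (2015), 2168--2214.

\bibitem{Ostrov} D.~N.~Ostrov, {\it Nonuniqueness for the vanishing viscosity solution with fixed initial condition in a nonstrictly hyperbolic system of conservation laws}, J. Math. Anal. Appl. (2007).

\bibitem{Yong} J.~Yong, {\it Forward-backward evolution equations and applications}, arXiv:1508.03550.

\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{grad}]
Reverse time, and rescale time by $\sigma$ and space by $\sqrt{\e\sigma}$. The equation becomes $F_r=\tr(aF_{yy})+\beta\cdot\nabla F$ for $0\le r\le1$, with $|\beta|\le N$. Put
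\[
m(r)=\|\nabla F(r)\|_\infty,\qquad m_0=\min\{\|\nabla F(0)\|_\infty,\|F(0)\|_\infty\}.
\]
We have to show that $m(1)\le Cm_0$.

Without the drift, the evolution from time $s$ to time $r$ is convolution with a Gaussian of covariance $2\int_s^ra$. It does not increase the norm of the gradient, and it maps a bounded function $f$ to one with gradient at most $C(r-s)^{-1/2}\|f\|_\infty$. By Duhamel's formula,
\[
m(r)\le Cm_0r^{-1/2}+CN\int_0^r(r-s)^{-1/2}m(s)\,ds.
\]
For $\lambda>0$, let $m^*=\sup_{0<r\le1}r^{1/2}e^{-\lambda r}m(r)$, which is finite. Using $e^{-u}\le u^{-1/4}$, we obtain
\[
m^*\le Cm_0+CN\lambda^{-1/4}m^*\sup_{0<r\le1}r^{1/2}\int_0^r(r-s)^{-3/4}s^{-1/2}ds\le Cm_0+C'N\lambda^{-1/4}m^*.
\]
Choose $\lambda$ so that $C'N\lambda^{-1/4}\le\frac12$. Then $m(1)\le2Ce^\lambda m_0$.
\end{proof}

\end{document}
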